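# Exact Yang–Baxter relation and complete Bethe ansatz for the quasi-two-dimensional model of interacting scalar fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kundu proposed a quantum field model in quasi-two dimensions, based on the time Lax operator of the Landau–Lifshitz equation. Its Yang–Baxter equation was checked to first order in the lattice spacing, and its Bethe states were built on an assumed reference state. We construct the model with Hermitian fields on a positive-definite Fock space. After two quantum corrections, which we show to be forced, the continuum monodromy matrix obeys the Yang–Baxter equation exactly. We then solve the eigenvalue problem on a circle of any length, without a reference state. The conserved operators have an orthonormal eigenbasis, their only joint degeneracy is rotational, and the multiplets are in bijection with the admissible solutions of one quantum Wronskian equation. All these solutions are real.

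PACS numbers: 02.30.Ik, 03.70.+k, 75.10.Pq

## 1. Introduction and Motivation

The algebraic Bethe ansatz solves a quantum model from two ingredients, a Lax operator obeying the quantum Yang–Baxter equation (QYBE) and a reference state [1]. For finite Heisenberg chains the resulting description is known to be complete [2]. For a continuum field, both the ingredients and completeness need separate proofs.

Kundu [3, 4] proposed new field models by using the time Lax operator of a known system as the generator of shifts along a second space direction $y$. The classical side of this duality is well understood [5, 6]. In [4] the idea is applied to the Landau–Lifshitz equation, giving three scalar fields $S^a$ whose conjugate variables are their $x$-derivatives.

Three points remain open there.

* The QYBE is verified up to order $\Delta$ in the lattice spacing. The fields have commutators of order $1/\Delta$, so the omitted terms need not be small.
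* The reference state assigns sharp values to the fields. A Hermitian member of a canonical pair has no normalizable eigenvector.
* Completeness is not addressed.

We settle all three, on a circle of arbitrary length $L$. We find a quantum Lax operator satisfying the QYBE exactly, both on the lattice and in the continuum (Theorem 1), and show that its form is forced (Proposition 1). We prove that the conserved operators have an orthonormal eigenbasis (Proposition 2). The main result, Theorem 2, classifies all eigenstates.

The closest other work concerns the Heisenberg antiferromagnet. Our lattice model turns out to be its quantum transfer matrix [7, 8] in a Hermitian basis, with $L$ as the inverse temperature. At infinite Trotter number, rigorous descriptions of classes of its eigenvalues are known at high temperature [9] and, for the massless XXZ chain, at low temperature [10]. Continuous-time transfer operators appear in [11]. A self-adjoint Hilbert–Schmidt version, the spin-one analogue of our $\tau(0)$, is used in [12]. An infinite XXX chain with a reference state is obtained as a strong limit in [13]. These works do not give a complete, nondegenerate diagonalization of a continuum commuting family, and we know of no earlier one for this model.

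We borrow the lattice approximation of quantum stochastic evolutions [14], the Wronskian form of the Bethe equations [15], and the finite-chain completeness theorem of [2]. Our reality statement is a transcendental counterpart of the one in [16].

## 2. The integrable field model: classical case

### 2.1 Lax operator

With $\mathbf S=\sigma\cdot S$, the Lax operator and Poisson bracket of [4] are

$$
\frac{2i}{\lambda^2}\mathbf S+\frac{i}{2\lambda}[\mathbf S,\mathbf S_x],\qquad 
\{S^a(y),S^b_x(y')\}=\tfrac i2\delta_{ab}\delta(y-y').
$$

Thus $\Pi=-2iS_x$ is the momentum conjugate to $S$. Put $\lambda=-u/2$ and rescale $(S,\Pi)\to(S/8,8\Pi)$. The Lax operator becomes

$$
U_{\rm cl}(u)=\frac{i\sigma\cdot(S+u\,S\times\Pi)}{u^2}. \tag{1}
$$

We take $S$ and $\Pi$ real, and $0\le y\le L$.

### 2.2 Classical Yang–Baxter equation

The vectors $S\times\Pi$ and $S$ generate the Euclidean algebra $e(3)$. Writing $U_{\rm cl}=i\sigma\cdot l$, this gives

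$$
\{l^a(u,y),l^b(v,y')\}=\epsilon^{abc}\,\frac{l^c(v,y)-l^c(u,y)}{u-v}\,\delta(y-y'),
$$

which is the rational $r$-matrix bracket found in [4].

## 3. Quantum field model

### 3.1 Quantum Lax operator

Let $\mathcal F$ be the Fock space of three Bose fields $b_a(y)$ on $[0,L]$, and put

$$
S=b+b^\dagger,\qquad \Pi=\tfrac i2(b^\dagger-b).
$$

These fields are Hermitian and $[S^a(y),\Pi^b(y')]=i\delta_{ab}\delta(y-y')$. Also $S\times\Pi=b^\dagger Jb$, where $(J^a)_{bc}=-i\epsilon^{abc}$.

A state is a sequence of wave functions $\psi^{a_1\dots a_n}(y_1,\dots,y_n)$ on $y_1<\dots<y_n$. The coherent state $e(g)$ has wave functions $\prod_k g_{a_k}(y_k)$, and we take $g$ to be a step function. With $\hat n$ the particle number, set $\|\psi\|_c=\|c^{\hat n}\psi\|$. Let $\mathcal D$ consist of the states for which all these norms are finite. Coherent states span a dense subspace in each norm.

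Our quantum Lax operator and monodromy matrix are

$$
U(u)=\frac{i\sigma\cdot(S+u\,S\times\Pi)-b^\dagger\!\cdot b-1}{u^2+1},\qquad 
T(u)=\;:\!\mathcal P\exp\int_0^LU(u)\,dy\!:\;. \tag{2}
$$

There are two corrections to (1). With $\hbar$ restored, the double pole splits as $u^2\to u^2+\hbar^2$, and the numerator acquires the term $-\hbar:\!\tfrac14S^2+\Pi^2\!:$. The constant only multiplies $T$ by a scalar.

Normal ordering means that $T(u)e(g)$ has the wave functions

$$
G(L,y_n)K^{a_n}(y_n)G(y_n,y_{n-1})\cdots K^{a_1}(y_1)G(y_1,0), \tag{3}
$$

where $G(y,y')=\mathcal P\exp\int_{y'}^yV$ and

$$
V=\frac{i\sigma\cdot g-1}{u^2+1},\qquad K^a=\frac{i\sigma^a}{u^2+1}+(\ell g)_a,\qquad 
\ell(u)=\frac{u(u+i\sigma\cdot J)}{u^2+1}.
$$

We write $\tau(u)=\operatorname{tr}T(u)$ and $R(u)=u+i\mathsf P$, with $\mathsf P$ the permutation.

### 3.2 QYBE for the field model

**Theorem 1.** *For $u,v\ne\pm i$, the entries of $T(u)$ extend to operators preserving $\mathcal D$, and*

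$$
R_{12}(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R_{12}(u-v). \tag{4}
$$

*On $\mathcal D$ the operators $\tau(u)$ commute with each other and with rotations, and $\tau(u)^*=\tau(\bar u)$.*

We first construct an exact lattice version. A *cell* is a space $\mathbb C^4$ with a scalar state $|0\rangle$ and a vector triplet $|a\rangle$. Put $d_a=|0\rangle\langle a|$ and $\nu=\sum_a|a\rangle\langle a|$, let $J$ act on the triplet, and define

$$
\mathcal L(u;\beta,\gamma)=1+\frac{i\sigma\cdot(uJ+\beta d^\dagger+\gamma d)-\nu-\beta\gamma}{u^2+1}. \tag{5}
$$

Realize the cell by two spins $\frac12$, with $|0\rangle$ the singlet and $|a\rangle=(s_1^a-s_2^a)|0\rangle$. Then

$$
s_1+s_2=J,\quad s_1-s_2=d+d^\dagger,\quad s_1\cdot s_2=\nu-\tfrac34,\quad i\,s_1\times s_2=\tfrac12(d^\dagger-d).
$$

Hence

$$
\begin{aligned}
&(u-i\alpha+i\sigma\cdot s_1)(u+i\alpha+i\sigma\cdot s_2)\\
&\qquad=u^2+\alpha^2+\tfrac34-\nu+iu\,\sigma\cdot J+\sigma\cdot\big[(\tfrac12-\alpha)d-(\tfrac12+\alpha)d^\dagger\big].
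\end{aligned}\tag{6}
$$

For $\gamma\neq0$, choose a root $\alpha\ne\frac12$ of $\alpha^2=\frac14-\beta\gamma$. Conjugation by $\rho^\nu$, with $\rho=(\frac12-\alpha)/(i\gamma)$, turns (6) into $(u^2+1)\mathcal L$. Each factor in (6) is the standard XXX Lax operator, so $\mathcal L$ satisfies the QYBE exactly.

Divide $[0,L]$ into $N$ intervals of length $\Delta=L/N$. In each, the vacuum and the three constant one-particle states form a cell. Their tensor product is a subspace $\mathcal H_N\subset\mathcal F$. On it define

$$
T_N(u)=\mathcal L_N\cdots\mathcal L_1,\qquad \beta=\gamma=\sqrt\Delta,
$$

and extend $T_N$ by zero on the orthogonal complement. Write $\tau_N=\operatorname{tr}T_N$.

**Lemma 1.** *If $c\|\ell(u)\|<c'$, then $\|T_N(u)\psi\|_c\le C\|\psi\|_{c'}$ for large $N$. The constant is independent of $N$ and locally uniform in $u\in\hat{\mathbb C}\setminus\{\pm i\}$. For $\psi\in\mathcal D$, the vectors $T_N(u)\psi$ converge in every norm $\|\cdot\|_c$, and on coherent states the limit is (3).*

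*Proof.* Split $c^\nu\mathcal L\,c'^{-\nu}$ into blocks according to $\nu=0,1$. The diagonal blocks have norms $1+O(\Delta)$ and at most $\theta$, for some fixed $\theta<1$. The off-diagonal blocks are $O(\sqrt\Delta)$. Its norm is therefore at most $1+O(\Delta)$, and the product of $N$ such factors is bounded.

On the cell state $|0\rangle+\sqrt\Delta\,g_a|a\rangle$, the operator $\mathcal L$ gives

$$
(1+\Delta V)|0\rangle+\sqrt\Delta\,\big(K^a+O(\Delta)\big)|a\rangle .
$$

So the wave functions of $T_Ne(g)$ tend to (3) almost everywhere and are bounded by $C^{n+1}$. The $n$-particle simplex has volume $L^n/n!$, so dominated convergence applies in every norm. The uniform bound extends the convergence to $\mathcal D$. ∎

*Proof of Theorem 1.* By Lemma 1, products of lattice monodromies converge on $\mathcal D$. This gives (4), and hence commutativity. For real $u$, each $\mathcal L$ has the form $l_0+i\sigma\cdot l$ with Hermitian $l_0,l^a$. Operators in different cells commute, so $\tau_N(u)$ is Hermitian, and $\tau_N(u)^*=\tau_N(\bar u)$. This identity and rotation invariance pass to the limit. ∎

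For $|u|\le\frac14$ we have $\|\ell(u)\|\le\frac35$. In this disc the $T_N(u)$ are therefore uniformly bounded on $\mathcal F$ and converge strongly.

### 3.3 The corrections are forced

**Proposition 1.** *Consider the normal-ordered monodromy of*

$$
f_0+if_1\,\sigma\cdot S+if_2\,\sigma\cdot(S\times\Pi)+(f_3-1)\,b^\dagger\!\cdot b,
$$

*with meromorphic coefficients $f_k(u)$ and $f_1f_2\not\equiv0$. If it obeys (4) for all $L$, then after a shift of $u$,*

$$
f_1=\frac{1}{\kappa(u^2+1)},\qquad f_2=\frac u{u^2+1},\qquad f_3=\frac{u^2}{u^2+1}
$$

*for a constant $\kappa$. In particular, the normal-ordered monodromy of the uncorrected operator (1) violates (4).*

A real $\kappa$ is absorbed by rescaling $y$.

*Proof.* Formula (3) and Lemma 1 hold for this family with the same proofs, now with $\ell=f_3+if_2\,\sigma\cdot J$. Take $g$ constant. Multiplying two cell operators shows that, as $L\to0$, the one-particle wave function of $T_1(u)T_2(v)e(g)$ tends to

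$$
if_1(u)\sigma_1+\ell_1(u)\big(if_1(v)\sigma_2+\ell_2(v)g\big).
$$

The part of (4) linear in $g$ is thus the QYBE for $\ell$. That equation holds with $u-v$ replaced by $(f_3/f_2)(u)-(f_3/f_2)(v)$, and $[\ell_1,\ell_2]\ne0$. The two arguments must therefore agree. After a shift, $f_3=uf_2$.

Put $h=1/f_1$, $m=f_2/f_1$, $k=f_3/f_1$ and $\Sigma=\sigma_1\times\sigma_2$, and write arguments as subscripts. The part independent of $g$ reads

$$
R\,(h_v\sigma_1+k_u\sigma_2-m_u\Sigma)=(k_v\sigma_1+h_u\sigma_2+m_v\Sigma)\,R .
$$

Here $\mathsf P$ commutes with $\sigma_1+\sigma_2$ and anticommutes with $\sigma_1-\sigma_2$, and $\mathsf P(\sigma_1-\sigma_2)=i\Sigma$. The components along $\sigma_1+\sigma_2$, $\sigma_1-\sigma_2$ and $\Sigma$ give, in turn,

$$
h-k=\kappa,\qquad m_u-m_v=\kappa(u-v),\qquad k_u-k_v=(u-v)(m_u+m_v).
$$

With $k=um$, these force $m=\kappa u$ and $h=\kappa(u^2+1)$. ∎

### 3.4 Conserved operators

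**Proposition 2.** *The operator $\tau(0)$ is self-adjoint, Hilbert–Schmidt and injective, and $\tau_N(0)\to\tau(0)$ in norm. The space $\mathcal F$ has an orthonormal basis of joint eigenvectors of all $\tau(u)$, lying in $\mathcal D$.*

*Proof.* Let $Y,Y'$ be finite sets of points of $[0,L]$, each point carrying an index $a$. Since $\ell(0)=0$, formula (3) shows that $\tau(0)$ has the kernel

$$
e^{-L}\operatorname{tr}\,\mathcal P\!\!\prod_{(y,a)\in Y\cup Y'}\!\! i\sigma^a . \tag{7}
$$

The space of such sets has finite measure $e^{3L}$. By (5), the kernels of $\tau_N(0)$ are bounded by 2 for large $N$ and tend to (7) almost everywhere. This proves convergence in Hilbert–Schmidt norm.

For injectivity we show that the closure $\mathcal R$ of the range is all of $\mathcal F$. In $\tau(0)e(g)$, take $g$ real and concentrate it at the left ends of the $N$ intervals, with fixed integrals. Dominated convergence gives

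$$
\operatorname{tr}(\Phi_NX_N\cdots\Phi_1X_1)\in\mathcal R\qquad\text{for all }X_k\in SU(2).
$$

Here $\Phi_k$ is the matrix-valued state of the $k$-th interval with wave functions $\mathcal P\prod i\sigma^a$.

By linearity, the $X_k$ may be arbitrary matrices. Taking them of rank one factorizes the trace. By linearity again, $\bigotimes_k\operatorname{tr}(Z_k\Phi_k)\in\mathcal R$ for arbitrary matrices $Z_k$.

Given a step function $f$, choose $Z_k=\frac12(1-i\sigma\cdot f_k)$, with $f_k$ a value of $f$ in the $k$-th interval. The wave functions of the resulting state are bounded by $C^n$. They equal the product of the corresponding components of the $f_k$ whenever the points lie in different intervals. Letting $N\to\infty$ gives $e(f)\in\mathcal R$. So $\mathcal R=\mathcal F$.

Consequently $\mathcal F$ is the orthogonal sum of finite-dimensional eigenspaces of $\tau(0)$. These lie in $\mathcal D$, because $\tau(0)\mathcal F\subset\mathcal D$ by Lemma 1. On each of them the $\tau(u)$ are commuting normal matrices. ∎

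In particular, $\tau(u)$ is essentially self-adjoint on $\mathcal D$ for real $u$.

The kernel (7) also identifies the second direction of the model. The usual expansion in bond terms [12], with $-\sigma_m\cdot\sigma_{m+1}=(i\sigma_m)\cdot(i\sigma_{m+1})$, gives

$$
\operatorname{Tr}\tau(0)^M=\operatorname{Tr}\exp\Big[-L\sum_{m=1}^M(1+\sigma_m\cdot\sigma_{m+1})\Big]
$$

for a ring of $M\ge3$ spins. Thus $\tau(0)$ advances by one site along a Heisenberg chain whose imaginary time is $y$.

## 4. Bethe ansatz for the eigenvalue problem

### 4.1 Exact solution

Let $j\ge0$ be an integer. A *normalized pair* of spin $j$ consists of two functions with convergent expansions at infinity,

$$
p=u^{-j}\big(1+O(u^{-1})\big),\qquad q=u^{j+1}\big(1+O(u^{-1})\big),
$$

where $q$ has no $u^{-j}$ term. Write $f^\pm(u)=f(u\pm\frac i2)$, and define

$$
F=\frac{p^-q^+-p^+q^-}{i(2j+1)},\qquad 
\Lambda(u)=\frac{p(u-i)q(u+i)-p(u+i)q(u-i)}{i(2j+1)}. \tag{8}
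$$

A *Bethe pair* is a normalized pair that is holomorphic in $\mathbb C\setminus\{0\}$ and satisfies

$$
F(u)=w(u):=\exp\Big(-\frac{L}{u^2+1/4}\Big),\qquad \Lambda(0)\ne0. \tag{9}
$$

No reality condition or growth condition at $u=0$ is imposed.

**Theorem 2.** *For every $L>0$ there is an orthogonal decomposition*

$$
\mathcal F=\bigoplus_{\text{Bethe pairs }(p,q)}\mathcal V_{p,q}.
$$

*Each $\mathcal V_{p,q}$ is a single rotation multiplet of dimension $2j+1$, on which $\tau(u)$ acts as the scalar $\Lambda(u)$ of (8). Different pairs have different functions $\Lambda$. Every Bethe pair is real on the real axis.*

We begin with two tools.

**Baxter's equation.** Definition (8) implies identically that

$$
\Lambda(u)f(u)=F^+(u)f(u-i)+F^-(u)f(u+i),\qquad f=p,q. \tag{10}
$$

Suppose $F=1+O(u^{-2})$. If a solution of (10) has a Laurent expansion at infinity with leading power $u^s$, then expanding (10) gives

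$$
\Lambda-F^+-F^-=-s(s-1)u^{-2}+O(u^{-3}). \tag{11}
$$

Since $p$ is a solution, $s(s-1)=j(j+1)$. Hence **every nonzero solution meromorphic at infinity has leading power $-j$ or $j+1$.** Applying this to differences of solutions shows that $F$ and $\Lambda$ determine the normalized pair.

**Finite chains.** We use the theorem of Mukhin, Tarasov and Varchenko [2, Theorem 6.3 and Proposition 3.5]. Let

$$
t(u)=\operatorname{tr}\prod_{k=1}^{2n}(u-z_k+i\sigma\cdot s_k)
$$

act on the highest-weight vectors of spin $j$ in a chain of $2n$ spins $\frac12$. Consider monic polynomials $Q_1,Q_2$ of degrees $n-j$ and $n+j+1$, modulo $Q_2\to Q_2+cQ_1$, such that

$$
Q_1^-Q_2^+-Q_1^+Q_2^-=i(2j+1)\prod_k(u-z_k). \tag{12}
$$

For a suitable order of the sites, the action of the coefficients of $t(u)$ is the regular representation of the coordinate algebra of (12). Any order is suitable if no two $z_k$ differ by $i$. We need two consequences.

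**(a)** For arbitrary complex $z_k$, the eigenvalues of $t(u)$ are exactly the functions obtained by putting solutions $(Q_1,Q_2)$ of (12) into the second formula of (8). The order of the sites does not matter here, since traces of products of transfer matrices are symmetric polynomials in the $z_k$.

**(b)** If no two $z_k$ differ by $i$ and the $t(u)$ are diagonalizable, every joint eigenvalue is simple.

By (6), these statements apply to a chain of cells $\mathcal L(u-x_l;\beta_l,\gamma_l)$ with $\gamma_l\neq0$. Put $D=\prod_l(u-x_l)$ and $(p,q)=(Q_1/D,Q_2/D)$, normalized as above. The eigenvalue is then $\Lambda$, and (12) becomes

$$
F=\prod_l(1-\beta_l\gamma_l\,\phi_{x_l}),\qquad \phi_x(u)=\frac1{(u-x)^2+1/4}. \tag{13}
$$

For $\tau_N$ the right side is $w_N=(1-\Delta\phi_0)^N$, which tends to $w$. For $\Delta<\frac14$ its inhomogeneities are $\pm i\alpha$ with $0<\alpha<\frac12$. As $\tau_N$ is Hermitian on the real axis, (b) applies to it.

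Below, $\mathcal F_j$ denotes the closed subspace of highest-weight vectors of spin $j$.

### 4.2 Every eigenstate gives a Bethe pair

Let $\mu$ be an eigenvalue of $\tau(0)$ on $\mathcal F_j$, of multiplicity $m$. By Proposition 2, $\mu\ne0$, and the spectral projections of $\tau_N(0)$ near $\mu$ converge in norm. Choose orthonormal joint eigenvectors $\psi_N^1,\dots,\psi_N^m$ of $\tau_N(u)$ spanning their ranges. Along a subsequence these converge to an orthonormal basis $\psi^1,\dots,\psi^m$ of the $\mu$-eigenspace.

Fix one of them and omit its label. For $\chi\in\mathcal D$, Lemma 1 gives

$$
\Lambda_N(u)\langle\chi,\psi_N\rangle=\langle\tau_N(\bar u)\chi,\psi_N\rangle\longrightarrow\langle\chi,\tau(u)\psi\rangle ,
$$

with locally uniform bounds. So $\psi$ is a joint eigenvector. By Vitali's theorem, its eigenvalue $\Lambda$ is the locally uniform limit of $\Lambda_N$ on $\hat{\mathbb C}\setminus\{\pm i\}$.

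Let $(p_N,q_N)$ be the lattice pair given by (a). Let $f_N$ be either member, $s$ its leading power, and $M_N=\max_{|u|=1/2}|f_N|$. The maximum principle gives

$$
|f_N(u)|\le M_N|2u|^s\qquad(|u|\ge\tfrac12).
$$

On a sufficiently small circle $|u|=\rho$ we have $|\Lambda_N|\ge|\mu|/2$ for large $N$, and $w_N^\pm$ are bounded. Equation (10) then gives $|f_N|\le C_\rho M_N$ on that circle. Thus $u^{-s}f_N/M_N$ is a normal family on $\hat{\mathbb C}\setminus\{0\}$.

Any limit of $f_N/M_N$ is nonzero, since its maximum modulus on $|u|=\frac12$ is one. It solves (10) with coefficients $w$ and $\Lambda$. The coefficient $j(j+1)$ in (11) passes to the limit, so its leading power is $-j$ or $j+1$.

For $f_N=p_N$, the growth bound excludes $j+1$. For $f_N=q_N$, the missing term excludes $-j$. The leading coefficient $1/M_N$ therefore has a nonzero limit. Along a subsequence, $(p_N,q_N)$ converges to a Bethe pair with eigenvalue $\Lambda$.

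### 4.3 Every Bethe pair gives an eigenstate

We cannot assume that a solution of (9) is approximated by lattice solutions. We first add finitely many cells to make such an approximation possible, and then show that the added cells are almost empty.

Fix a Bethe pair $(p_0,q_0)$ with function $\Lambda_0$. Choose $0<r<\frac18$ such that $\Lambda_0$ has no zero in $|u|\le2r$. We use three Banach spaces.

* $\mathcal A$ consists of the functions holomorphic in $|u|>r$, continuous up to the boundary and vanishing at infinity, with the supremum norm.
* $\mathcal X$ consists of the variations $(\dot p,\dot q)$ with $u^j\dot p\in\mathcal A$, $u^{-j-1}\dot q\in\mathcal A$, and no $u^{-j}$ term in $\dot q$.
* $\mathcal Y$ is defined like $\mathcal A$, outside the two discs $|u\pm\frac i2|\le r$. By Cauchy's formula, $(f,h)\mapsto f^++h^-$ identifies $\mathcal A^2$ with $\mathcal Y$.

Then $F-1$ is a continuous quadratic map from $(p_0,q_0)+\mathcal X$ to $\mathcal Y$. Let $F'$ be its derivative at $(p_0,q_0)$.

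**Lemma 2.** *The operator $F'$ is Fredholm. There are $x_1,\dots,x_k\in(0,r)$ such that the range of $F'$ and the functions $w\phi_{x_l}$ together span $\mathcal Y$.*

*Proof.* Write $\dot F=F'(\dot p,\dot q)$. On $|v|=r$,

$$
i(2j+1)\begin{pmatrix}\dot F(v-\frac i2)\\ \dot F(v+\frac i2)\end{pmatrix}
=\begin{pmatrix}p_0(v-i)&-q_0(v-i)\\-p_0(v+i)&q_0(v+i)\end{pmatrix}
\begin{pmatrix}\dot q(v)\\ \dot p(v)\end{pmatrix}+\cdots .
$$

The omitted terms involve $\dot p,\dot q$ only near $\pm i$, so they define a compact operator. The displayed matrix $\mathsf M$ has determinant $i(2j+1)\Lambda_0$. It is therefore holomorphic and invertible on $|v|\le2r$.

Let $\pi_-$ take the negative powers of a Laurent series. The two $\mathcal A$-components of $\dot F$ are obtained by applying $\pi_-$ to $\dot F(v\mp\frac i2)$. The operator $\pi_-\mathsf M$ is bounded on $\mathcal A^2$ and has the inverse $\pi_-\mathsf M^{-1}$. Since $\mathcal X$ differs from $\mathcal A^2$ by finitely many dimensions, $F'$ is Fredholm.

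For $f\in\mathcal A$, take the variation $(fp_0,\,fq_0-cp_0)$, with $c$ chosen to preserve the normalization. Its image is $w(f^++f^-)$. Every element of $\mathcal Y$ is a sum of such a function and one of the form $w(h^+-h^-)$, with $h\in\mathcal A$.

For $h=i/(u-x)$ we have $h^+-h^-=\phi_x$. These $h$, for $0<x<r$, span a dense subspace of $\mathcal A$, because their $x$-derivatives at $0$ give all negative powers of $u$. As the range of $F'$ is closed and of finite codimension, finitely many of them suffice. ∎

Put $w_\infty=w$. For $N\le\infty$, consider the equation

$$
F(p,q)=w_N\prod_{l=1}^k(1-\delta_l\phi_{x_l}) \tag{14}
$$

in the unknown $z=(p,q,\delta)$, with $\delta\in\mathbb C^k$. By Lemma 2, its linearization at $N=\infty$ and $z_0=(p_0,q_0,0)$ is onto and has a finite-dimensional kernel $\mathcal K$.

Apply the implicit function theorem with $w_N-w\in\mathcal Y$ as a parameter. For small $\xi\in\mathcal K$ and large $N$ it gives solutions $z_N(\xi)$, continuous in $\xi$ and in that parameter, with

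$$
z_N(\xi)\longrightarrow z_\infty(\xi)=z_0+\xi+O(|\xi|^2). \tag{15}
$$

Their functions $\Lambda$ are bounded away from zero on $|u|\le2r$.

Let $N$ be finite and $D=u^N\prod_l(u-x_l)$. By (14), the functions $DF^\pm$ are holomorphic in $|u|<2r$. Dividing (10) by $\Lambda$ therefore continues $Dp$ and $Dq$ holomorphically into that disc. By their growth at infinity, they are polynomials.

By (a) and (13), $\Lambda$ is then an eigenvalue of

$$
\tilde\tau(u)=\operatorname{tr}\Big[T_N(u)\prod_{l=1}^k\mathcal L^{(l)}(u-x_l;\delta_l,1)\Big],
$$

which acts on $\mathcal H_N$ and $k$ added cells. Let $\Psi$ be a unit highest-weight eigenvector of spin $j$.

Formula (5) gives $\nu\mathcal L(0;\delta_l,1)=\delta_l(i\sigma\cdot d^\dagger-\nu)$. All other factors in $\tilde\tau(x_l)$ are uniformly bounded. From $\Lambda(x_l)\nu_l\Psi=\nu_l\tilde\tau(x_l)\Psi$ we get

$$
\|\nu_l\Psi\|\le C|\delta| .
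$$

Let $\psi\in\mathcal H_N\cap\mathcal F_j$ be the component of $\Psi$ with all added cells empty. Since $\langle0|\mathcal L^{(l)}|0\rangle=1+O(\delta)$, we obtain

$$
\|\psi\|=1+O(\delta),\qquad 
\|(\tau_N(u)-\Lambda(u))\psi\|\le C|\delta|\quad(|u|\le r), \tag{16}
$$

with constants independent of $N$ and $\xi$.

Now take any sequence with $N\to\infty$ and $\xi\to0$. Then $\delta\to0$ and $\Lambda\to\Lambda_0$, so $(\tau(0)-\Lambda_0(0))\psi\to0$. Since $\tau(0)$ is compact and $\Lambda_0(0)\ne0$, a subsequence of the $\psi$ converges to a unit vector in $\mathcal F_j$.

By (16) and strong convergence, this vector has eigenvalue $\Lambda_0(u)$ for $|u|\le r$. By analyticity the same holds for all $u\neq\pm i$. So every Bethe pair occurs in the spectrum.

### 4.4 Each Bethe pair occurs once

Let $E$ be the finite-rank projection onto the joint eigenspace of $\Lambda_0$ in $\mathcal F_j$. The subsequence argument just given shows that $\|E\psi\|\ge\frac12$ for all small $\xi$ and large $N$. Also $E\tau_N(u)\to\Lambda_0(u)E$ in norm for $|u|\le r$, as one sees by taking adjoints.

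Apply $E$ to (16) and let $N\to\infty$ at fixed $\xi$. At the point $z_\infty(\xi)$ this gives

$$
|\Lambda(u)-\Lambda_0(u)|\le2C|\delta|\qquad(|u|\le r). \tag{17}
$$

Suppose $F'(\dot p,\dot q)=0$, and take $\xi=t(\dot p,\dot q,0)$. By (15), $\delta=O(t^2)$. By (17), the first variation of $\Lambda$ vanishes near $u=0$, and hence identically.

The first variations of $F$ and $\Lambda$ both vanish, so differentiating (10) shows that $\dot p$ and $\dot q$ solve (10). The definition of $\mathcal X$ excludes both allowed leading powers. Hence $\dot p=\dot q=0$.

Thus $F'$ is injective with closed range, and **$F$ is injective near $(p_0,q_0)$.**

Return to the basis of Section 4.2, and suppose two of its vectors have the same eigenvalue $\Lambda$. Their lattice pairs converge, in the norm of $\mathcal X$, to the same Bethe pair. Both satisfy $F=w_N$, so they coincide for large $N$. Two orthogonal lattice eigenvectors then have the same joint eigenvalue, contradicting (b).

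Each $\Lambda$ therefore occurs once in $\mathcal F_j$, and (11) distinguishes different spins. With Proposition 2, this proves the decomposition.

Finally, $\Lambda$ is real on the real axis by Theorem 1. The pair $\big(\overline{p(\bar u)},\overline{q(\bar u)}\big)$ is normalized and has the same $F$ and $\Lambda$, so it equals $(p,q)$. This completes the proof of Theorem 2. ∎

### 4.5 Eigenvalues of the conserved operators

As in [4], define the conserved operators $C_n$ by expanding the logarithm of the transfer matrix at $u=0$. This is legitimate on every eigenstate because $\Lambda(0)\neq0$. The $C_n$ are commuting self-adjoint operators, with eigenvalues

$$
c_n=\frac1{n!}\frac{d^n}{du^n}\ln\left|\frac{2}{2j+1}\operatorname{Im}\big[p(u-i)\,q(u+i)\big]\right|_{u=0},
$$

where the derivatives are taken along the real axis. The case $n=2$ corresponds to the Hamiltonian chosen in [4].

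The operator $C_1$ is $-\frac12$ times the momentum $\hat k=-i\sum_m\partial_{y_m}$ on the circle. Indeed, at $u=0$ in (3) we have $\partial_uV=0$ and

$$
-i[K^a,V]=-2\epsilon^{abc}g_b\sigma^c=-2\,\partial_uK^a .
$$

The trace makes the wave functions periodic, so $\hat k\,\tau(0)=-2\tau'(0)$.

The zeros $u_k$ of $p$ are the Bethe roots. We have $p(\pm i)\ne0$, since otherwise reality would force both values to vanish, giving $\Lambda(0)=0$. By (10), the roots satisfy

$$
p(u_k+i)=-\exp\Big(\frac{2iL}{u_k(u_k^2+1)}\Big)\,p(u_k-i).
$$

For small real $u$, equation (10) reads

$$
\Lambda(u)p(u)=2\operatorname{Re}\big[e^{iL/u}\,e^{-iL/(u+i)}\,p(u-i)\big].
$$

Hence every eigenstate has infinitely many real Bethe roots accumulating at zero. This differs from [4], where the states carry finitely many roots above a reference state.

## 5. Concluding remarks and Outlook

The model of [4] has a quantization with Hermitian fields and positive norm in which the Yang–Baxter equation is exact. It requires a splitting of the double pole and one quadratic counterterm, both fixed by the QYBE. Its eigenvalue problem is solved completely by (8) and (9): no state is missed, no Bethe pair is spurious, and the only joint degeneracy is rotational.

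Through (7), Theorem 2 also gives the whole spectrum, with multiplicities, of the quantum transfer matrix of the spin-$\frac12$ Heisenberg antiferromagnet at infinite Trotter number, in zero field and at every positive temperature.

Our results concern finite $L$ and the rotation-invariant Fock representation. The second direction enters through powers of $\tau(0)$, so the model is two-dimensional only in that transfer-matrix sense. We have not treated the limit $L\to\infty$, local expressions for $C_n$ with $n\ge2$, or the nonlinear Schrödinger model of [3].

## References

1. L. D. Faddeev, *How algebraic Bethe ansatz works for integrable model*, arXiv:hep-th/9605187.
2. E. Mukhin, V. Tarasov, A. Varchenko, *Spaces of quasi-exponentials and representations of the Yangian $Y(\mathfrak{gl}_N)$*, arXiv:1303.1578.
3. A. Kundu, *Construction and exact solution of a nonlinear quantum field model in quasi-higher dimension*, arXiv:1503.08062.
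4. A. Kundu, *Exact Bethe ansatz solution for a quantum field model of interacting scalar fields in quasi-two dimensions*, arXiv:1605.04099.
5. J. Avan, V. Caudrelier, A. Doikou, A. Kundu, Nucl. Phys. B 902 (2016) 415.
6. I. Findlay, *A dual construction of the isotropic Landau–Lifshitz model*, arXiv:1811.08770.
7. M. Suzuki, Phys. Rev. B 31 (1985) 2957.
8. A. Klümper, Z. Phys. B 91 (1993) 507; C. Destri, H. J. de Vega, Phys. Rev. Lett. 69 (1992) 2313.
9. F. Göhmann, S. Goomanee, K. K. Kozlowski, J. Suzuki, arXiv:1811.12020.
10. S. Faulmann, F. Göhmann, K. K. Kozlowski, arXiv:2305.06679.
11. W. Tang, H.-H. Tu, L. Wang, arXiv:2004.12928; E. Tjoa, J. I. Cirac, arXiv:2511.04545.
12. OpenAI, *The periodic spin-one Haldane gap*, preprint (2026); H. Tasaki, arXiv:2610.34330, Section 3.
13. M. T. Batchelor, *The XXX chain, Gaudin magnets and Riemann zeros*, arXiv:2612.50344, Section 8.
14. R. L. Hudson, K. R. Parthasarathy, Commun. Math. Phys. 93 (1984) 301; S. Attal, Y. Pautrat, Ann. Henri Poincaré 7 (2006) 59.
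15. G. P. Pronko, Yu. G. Stroganov, J. Phys. A 32 (1999) 2333.
16. E. Mukhin, V. Tarasov, A. Varchenko, *Reality property of discrete Wronski map with imaginary step*, arXiv:1102.5368.
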